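\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Hamiltonian stationary Lagrangian flows]{Lagrangian mean curvature flow through Hamiltonian stationary submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Lagrangian mean curvature flows in $\C^2$ that remain Hamiltonian stationary, without any soliton hypothesis. In $\C^n$, for every $n$, we classify those for which $JH$ is a principal direction of $A_H$, a condition that is automatic for self-similar surfaces.
\end{abstract}

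\maketitle

\section{Introduction}

The mean curvature flow is the gradient flow of the volume, and in $\C^n$ it preserves the Lagrangian condition \cite{S}. Hamiltonian stationary Lagrangian (HSL) submanifolds are the critical points of the volume under Hamiltonian deformations \cite{O}. They are far more numerous than the minimal ones; see \cite{HR} for the case of tori in $\C^2$. In general the flow destroys Hamiltonian stationarity at once, and this article is about the cases in which it does not.

Solitons are the obvious such cases, since they keep their shape. Lee and Wang \cite{LW1,LW2} found HSL self-shrinkers and self-expanders and used them to continue the flow through cones of Schoen--Wolfson type \cite{SW}. Their examples were extended by Joyce, Lee and Tsui \cite{JLT}, by Yamamoto \cite{Y}, and by Konno \cite{K}, who builds flows from Joyce's perpendicular symmetries \cite{J}. HSL translating solitons also appear in \cite{SuW}. The closest classification results are due to Castro and Lerma. They determined the HSL self-similar surfaces of $\C^2$ in \cite[Theorem 1]{CL1}, and the HSL translating solitons of $\C^2$ in \cite[Corollary 3]{CL2}. Both proofs rely on the soliton equation and on the dimension.

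We improve the theorem of \cite{CL1} in two ways. First, we remove the soliton equation. Theorem \ref{plane} lists the Lagrangian surfaces of $\C^2$ whose flow is Hamiltonian stationary \emph{to second order at a single instant}, and this order is optimal (Remark \ref{sharp}). It follows that a flow through HSL surfaces is static, self-similar, translating, or a product of two shrinking circles (Corollary \ref{flows}).

Second, we pass to every dimension. Theorem \ref{general} classifies the flows through HSL submanifolds of $\C^n$ for which $JH$ is an eigenvector of the shape operator $A_H$. No symmetry, completeness or self-similarity is assumed. The non-minimal ones are obtained by twisting a product of special Lagrangians with a one-parameter group, so the theorem is a converse to Konno's construction for such groups. The eigenvector condition is automatic for HSL self-similar surfaces, and Corollary \ref{selfsim} is therefore an $n$-dimensional statement whose case $n=2$ is the theorem of \cite{CL1}. It also shows that the compact examples are spherical or of Lee--Wang type.

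For $n\geq3$ we do not obtain a classification without the eigenvector condition, and we show that the conclusions fail without it. In each of these dimensions there is a properly embedded HSL rotating soliton that is invariant under no one-parameter group of holomorphic isometries (Proposition \ref{rot}).

The use of the Lagrangian angle as an isothermal coordinate is taken from \cite{CL1}. The proof of Theorem \ref{general} uses the polarization argument behind Calabi's rigidity theorem for holomorphic immersions \cite{Ca}.

\section{Hamiltonian stationary Lagrangian submanifolds of $\C^n$}

We write $(z,w)=\sum z_j\bar w_j$ and $\langle\,,\rangle=\mathrm{Re}(\,,)$, and $J$ is multiplication by $i$. Manifolds are connected and maps are smooth. Let $\phi:M^n\to\C^n$ be a Lagrangian immersion with induced metric $g$. We identify tangent vectors with their images. The Gauss formula reads
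\[
D_XY=\nabla_XY+iC_XY,
\]
where $C(X,Y,Z)=\langle C_XY,Z\rangle$ is totally symmetric. The Codazzi equation says that $\nabla C$ is totally symmetric, and the Gauss equation is $R(X,Y)=[C_X,C_Y]$.

The Lagrangian angle $\beta$ is defined locally by $\det_\C(e_1,\dots,e_n)=e^{i\beta}$, for an orthonormal tangent frame. The mean curvature vector $H$ is the trace of the second fundamental form (it is half the trace in \cite{CL1}). We put
\[
N=\nabla\beta,\qquad A=C_N,\qquad B=\nabla N=\nabla^2\beta .
\]
Then $H=iN$, $\tr C_X=\langle N,X\rangle$, and $A$ is the shape operator $A_H$. Symmetric $2$-tensors are identified with endomorphisms.

The immersion is \emph{special Lagrangian} if $\beta$ is constant, that is, if $H=0$. It is HSL if $\Delta\beta=\tr B=0$. An HSL submanifold is locally the gradient graph of a solution of an analytic elliptic equation, so it is real analytic \cite{Mo}. By a \emph{cone} we mean a submanifold to which the position vector is everywhere tangent.

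\begin{definition}
We say that $JH$ is \emph{principal} if $AN$ is a multiple of $N$ at every point.
\end{definition}

\section{Evolution under the mean curvature flow}

A Lagrangian mean curvature flow is a family $\phi_t$ of Lagrangian immersions with $\partial_t\phi=H$. An immersion is \emph{self-similar} if $H=a\phi^\perp$ for a constant $a\ne0$. In that case $\sqrt{1+2at}\,\phi$ is a flow, up to reparametrization.

\begin{remark}\label{auto}
For an HSL self-similar surface, $JH$ is principal. Indeed, write $\phi=T+iN/a$ with $T$ tangent. Differentiation gives $\nabla_XT=X+AX/a$ and $B=-aC_T$, so that $0=\Delta\beta=-a\langle T,N\rangle$. Differentiating $\langle T,N\rangle=0$ we get $AN=-aN+a^2C_TT$. This proves the claim where $T=0$. Where $T$ and $N$ are nonzero they form an orthogonal basis, so $N=C_TT/|T|^2+AN/|N|^2$. Eliminating $C_TT$ proves the claim there too.
\end{remark}

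Along any flow, for a vector $X$ that does not depend on $t$, we have $\partial_t(\phi_*X)=D_X(iN)=iBX-AX$. Hence
\begin{equation}\label{evol}
\partial_tg=-2A,\qquad \partial_t\beta=\Delta\beta,\qquad \partial_tN=2AN+\nabla\Delta\beta .
\end{equation}
The next result measures how fast the HSL condition is lost.

\begin{proposition}\label{jets}
Let $\phi_t$ be a Lagrangian mean curvature flow with $\phi_0$ HSL. Then at $t=0$ we have $\partial_t\Delta\beta=4\tr(AB)$. If this function vanishes identically, then at $t=0$
\begin{equation}\label{second}
\tfrac14\partial_t^2\Delta\beta=\tfrac12N\big(|A|^2+|B|^2\big)+4\tr(A^2B)+2\tr(BC_{AN})-2\tr(AC_{BN}).
\end{equation}
\end{proposition}

\begin{proof}
For a symmetric $2$-tensor $K$, let $\dot K=\partial_tK+AK+KA$. This is the derivative of its components in an orthonormal frame that evolves by $\partial_te_j=Ae_j$. We claim that
\begin{equation}\label{AB}
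\begin{aligned}
\dot A&=\nabla_NB+2C_{AN}+C_{\nabla\Delta\beta},\\
\dot B&=\nabla^2\Delta\beta+\nabla_NA+2(AB+BA)-2C_{BN}.
\end{aligned}
\end{equation}
In coordinates $A_{jk}=\langle\phi_{jk},H\rangle$, so $\partial_tA_{jk}=\langle H_{jk},H\rangle+\langle\phi_{jk},\partial_tH\rangle$. By \eqref{evol}, $\partial_tH=i(AN+\nabla\Delta\beta)-BN$. At the centre of normal coordinates, $H_k=iBe_k-Ae_k$ and the Ricci identity give
\[
\langle H_{jk},H\rangle=(\nabla_jB)(e_k,N)-(A^2)_{jk}=(\nabla_NB+C_{AN}-2A^2)_{jk}.
\]
This proves the first formula. The variation of the Levi-Civita connection under $\partial_tg=-2A$ gives
\[
(\partial_tB-\nabla^2\Delta\beta)(X,Y)=(\nabla_XA)(Y,N)+(\nabla_YA)(X,N)-(\nabla_NA)(X,Y).
\]
The second formula follows, since $\nabla_XA=(\nabla_NC)_X+C_{BX}$ by the Codazzi equation.

Now $\tr\nabla_NA=N|N|^2=2\tr C_{BN}$, so the trace of $\dot B$ gives $\partial_t\Delta\beta=\Delta\Delta\beta+4\tr(AB)$ at all times. If $\Delta\beta$ and $\partial_t\Delta\beta$ vanish at $t=0$, one more derivative gives $\partial_t^2\Delta\beta=4\tr(\dot AB+A\dot B)$ at $t=0$. This is \eqref{second}.
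\end{proof}

\section{The examples}

We start with the flows that appear in the classification.

\begin{proposition}\label{models}
Let $\Lambda$ be a Hermitian matrix of trace $1$, with kernel $W_0$ and remaining eigenspaces $W_1,\dots,W_k$, and let $\bb\in W_0$. Let $S=S_0\times\dots\times S_k$, where $S_j$ is special Lagrangian in $W_j$, $S_1,\dots,S_k$ are cones, and $\bb$ is everywhere tangent to $S_0$. Put
\[
h(y)=\tfrac12\langle\Lambda y,y\rangle+\langle\bb,y\rangle,\qquad V=\Lambda y+\bb,\qquad \Sigma_c=\{y\in S:\ h=c,\ V\neq0\},
\]
and define
\[
\Phi_c:\R\times\Sigma_c\to\C^n,\qquad \Phi_c(x,y)=e^{ix\Lambda}y+ix\bb .
\]
Then $\Phi_c$ is an HSL immersion with $JH$ principal, and $t\mapsto\Phi_{c-t}$ is a mean curvature flow up to reparametrization.

If $\bb\ne0$, then $H=-\bb^\perp/|\bb|^2$, so $\Phi_c$ is a translating soliton. If $\bb=0$, $S_0$ is a cone and $c\neq0$, then $H=-\Phi_c^\perp/(2c)$, so $\Phi_c$ is self-similar.
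\end{proposition}

\begin{remark}
These flows are instances of Konno's construction \cite{K}. For $S=\R^n$ and $\bb=0$ they are the Lee--Wang examples \cite{LW2}. For $\Lambda=I/n$ they are $e^{ix/n}\psi$, with $\psi$ a minimal Legendrian immersion into a sphere.
\end{remark}

\begin{remark}\label{dimtwo}
For $n=2$ every admissible $S$ is flat, and we get two families. The first is
\begin{equation}\label{LW}
(y_1e^{i\lambda_1x},\,y_2e^{i\lambda_2x}),\qquad \lambda_1y_1^2+\lambda_2y_2^2=2c,\quad \lambda_1+\lambda_2=1 .
\end{equation}
For $c<0$ these are the expanders $\Phi_\delta$ of \cite{CL1}, and for $c=0$ they are cones. For $c>0$ they are the shrinkers $\Upsilon_\gamma$ of \cite{CL1}, the circular cylinder, or the shrinkers $\Psi_\nu$ of \cite{CL1} (which include the Clifford torus), according as $\lambda_1\lambda_2$ is negative, zero or positive. The second family is the translating soliton of \cite{CL2},
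\begin{equation}\label{transl}
\Big(ye^{ix},\,-\frac{y^2}{2b}+ibx\Big),\qquad b>0 .
\end{equation}
\end{remark}

\begin{proof}
The vector $V$ is tangent to $S$, so it is the gradient of $h|_S$, and $T_yS=T_y\Sigma_c\oplus\R V$ orthogonally. The tangent space of $\Phi_c$ is $e^{ix\Lambda}(T_y\Sigma_c\oplus\R\,iV)$. It is Lagrangian, with $\beta=x+\text{const}$. The metric $|V|^2dx^2+g_{\Sigma_c}$ does not depend on $x$. Hence $\beta$ is harmonic, $N=\partial_x/|V|^2$ and $H=-e^{ix\Lambda}V/|V|^2$.

Since $\Lambda V$ is tangent to $S$, we have $C(\partial_x,\partial_x,X)=-\langle\Lambda V,iX\rangle=0$ for $X\in T\Sigma_c$. So $JH$ is principal. Moving $y$ along $S$ with velocity $-V/|V|^2$ gives the flow, and $h$ then decreases at unit rate. Finally, for $Z$ tangent to $S$, the normal part of $e^{ix\Lambda}Z$ is $-\langle Z,V\rangle H$. Taking $Z=\bb$ or $Z=y$ gives the last two assertions.
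\end{proof}

Each $\Phi_c$ is invariant under a one-parameter group of holomorphic isometries, and so is a product of circles. The following flows are not.

\begin{proposition}\label{rot}
Let $n\ge3$, and let $\kappa_1,\dots,\kappa_{n-1}$ be distinct nonzero real numbers with sum zero. Put $f(y)=\frac12\sum\kappa_jy_j^2$ and define $\Xi:\R\times\R^{n-1}\to\C^n$ by
\[
\Xi(x,y)=\big(xe^{if(y)},\ y_1e^{i\kappa_1x^2/2},\ \dots,\ y_{n-1}e^{i\kappa_{n-1}x^2/2}\big).
\]
Then $\Xi$ is a non-minimal proper HSL embedding, and
\[
t\mapsto\mathrm{diag}(1,e^{i\kappa_1t},\dots,e^{i\kappa_{n-1}t})\,\Xi
\]
is a mean curvature flow up to reparametrization. No nonzero holomorphic Killing field of $\C^n$ is everywhere tangent to $\Xi$.
\end{proposition}

\begin{proof}
Call the components $z_0,\dots,z_{n-1}$. Their moduli determine the exponential factors, so $\Xi$ is injective and proper. Let $e_0=(1,0,\dots,0)$, $w=(0,\kappa_1y_1,\dots,\kappa_{n-1}y_{n-1})$ and $U=x(e_0w^T+we_0^T)$. The Jacobian matrix of $\Xi$ is the product of a diagonal unitary matrix of determinant $e^{if}$ and the matrix $I+iU$. Since $U$ is real symmetric and $\det(I+iU)=D:=1+x^2|w|^2$, the map $\Xi$ is a Lagrangian immersion with $\beta=f$, metric $I+U^2$ and volume density $D$. From $(I+U^2)w=Dw$ we get $\nabla\beta=w/D$ and $\Delta\beta=D^{-1}\sum\kappa_j=0$.

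Along a Lagrangian submanifold, the normal part of the ambient field $i\,\mathrm{grad}\,P$ is $i\nabla P$. The function $P=\frac12\sum_{j\geq1}\kappa_j|z_j|^2$ restricts to $\beta$, which gives the flow.

By the same formula, a holomorphic Killing field is tangent to $\Xi$ only if its Hamiltonian is constant on $\Xi$. This Hamiltonian is a sum of terms $c_j|z_j|^2$, $\mathrm{Re}(c_j'z_j)$ and $\mathrm{Re}(c_{jl}z_j\bar z_l)$ with $j<l$. Separate them by their parities in the $n$ real variables. The even part gives $c_j=0$. Each other term is alone in its parity class, so it vanishes. The phases of $z_j$ and $z_j\bar z_l$ are not locally constant, so $c_j'=c_{jl}=0$.
\end{proof}

\section{Classification}

\begin{theorem}\label{plane}
Let $\phi_t:M^2\to\C^2$, $0\le t<\varepsilon$, be a Lagrangian mean curvature flow. Then $\Delta\beta=o(t^2)$ at every point of $M$ as $t\to0$ if and only if $\phi_0$ is locally congruent to one of the following:
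\begin{itemize}
\item[(i)] a special Lagrangian surface;
\item[(ii)] a self-expander, cone or self-shrinker \eqref{LW};
\item[(iii)] a translating soliton \eqref{transl};
\item[(iv)] a product of circles $\Sp^1(r_1)\times\Sp^1(r_2)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{jets} the condition depends only on $\phi=\phi_0$. It holds for the surfaces listed, since each of them lies in a flow through HSL surfaces.

Conversely, assume the condition and suppose that $\phi$ is not minimal. Near a point where $N\ne0$, the harmonic function $\beta$ is the real part of an isothermal coordinate $z=x+iy$. Write $g=e^{2u}|dz|^2$ and $v=|N|=e^{-u}$. Let $\nabla_0$ and $\Delta_0$ be the flat operators of this coordinate. In the frame $e_1=v\partial_x$, $e_2=v\partial_y$ we have $N=ve_1$ and $A=vC_{e_1}$. There are functions $\xi,\eta$ such that
\[
C_{e_1}=v\begin{pmatrix}\frac12+\xi&\eta\\ \eta&\frac12-\xi\end{pmatrix},\qquad
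C_{e_2}=v\begin{pmatrix}\eta&\frac12-\xi\\ \frac12-\xi&-\eta\end{pmatrix},
\]
and
\[
B=-v^2\begin{pmatrix}u_x&u_y\\ u_y&-u_x\end{pmatrix}.
\]
The Frenet equations are
\begin{equation}\label{Frenet}
\begin{aligned}
\phi_{xx}&=u_x\phi_x-u_y\phi_y+i(\tfrac12+\xi)\phi_x+i\eta\phi_y,\\
\phi_{xy}&=u_y\phi_x+u_x\phi_y+i\eta\phi_x+i(\tfrac12-\xi)\phi_y,\\
\phi_{yy}&=-u_x\phi_x+u_y\phi_y+i(\tfrac12-\xi)\phi_x-i\eta\phi_y .
\end{aligned}
\end{equation}
With $\varrho=\xi^2+\eta^2$, their compatibility conditions are
\begin{equation}\label{compat}
\begin{gathered}
\Delta_0u=2\varrho-\xi,\qquad \xi_x+\eta_y=-2(\xi u_x+\eta u_y),\\
\xi_y-\eta_x=u_y-2(\xi u_y-\eta u_x).
\end{gathered}
\end{equation}

Since $\tr(AB)=-2v^4(\xi u_x+\eta u_y)$, the first order condition is
\begin{equation}\label{E1}
\xi u_x+\eta u_y=0 .
\end{equation}
Using \eqref{E1} and the Cayley--Hamilton theorem, we find $\tr(A^2B)=0$ and
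\begin{align*}
\tfrac12N(|A|^2+|B|^2)&=v^2\partial_x\big[v^4(\varrho+|\nabla_0u|^2)\big]-v^6u_x,\\
2\tr(BC_{AN})&=-v^6(4\varrho u_x+2\eta u_y),\\
-2\tr(AC_{BN})&=v^6\big((1+4\varrho)u_x+2\eta u_y\big).
\end{align*}
So \eqref{second} reduces to
\begin{equation}\label{E2}
\tfrac14\partial_t^2\Delta\beta=v^2\partial_x\big[e^{-4u}(\varrho+|\nabla_0u|^2)\big],
\end{equation}
and this vanishes by hypothesis.

We claim that one of the following holds on some open set:
\begin{itemize}
\item[(a)] $u$, $\xi$ and $\eta$ are constant;
\item[(b)] $\eta=u_x=0$.
\end{itemize}
If $\varrho\equiv0$, then \eqref{compat} gives $u_y=u_{xx}=0$, and \eqref{E2} gives $u_x^3=0$. So (a) holds.

Otherwise we work where $\varrho>0$. By \eqref{compat} and \eqref{E1} there is a function $\chi$ with $\xi=\chi_y$ and $\eta=-\chi_x$. Then $du\wedge d\chi=0$ and
\begin{equation}\label{chi}
\Delta_0\chi=u_y-2\nabla_0u\cdot\nabla_0\chi,\qquad \Delta_0u=2|\nabla_0\chi|^2-\chi_y .
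\end{equation}
The map $(\chi,u)$ has rank one, so locally its image is a plane curve. Let $\psi$ be the arc length of this curve, regarded as a function on $M$. Then
\[
d\chi=\cos\theta\,d\psi,\qquad du=\sin\theta\,d\psi,\qquad \theta=\theta(\psi),\quad\cos\theta>0 .
\]
Multiply the equations \eqref{chi} by $\cos\theta$ and $\sin\theta$ respectively, and add them. The result is $\Delta_0\psi=0$. The second equation of \eqref{chi} and the vanishing of \eqref{E2} now become
\begin{equation}\label{psi}
\psi_y=(2\cos\theta-\theta')|\nabla_0\psi|^2,\qquad \partial_x\log|\nabla_0\psi|=2\sin\theta\,\psi_x .
\end{equation}

Take a holomorphic coordinate $\zeta$ with real part $\psi$, and write $z'=dz/d\zeta=\alpha_1+i\alpha_2$. Then $\nabla_0\psi=(\alpha_1,\alpha_2)/|z'|^2$. By the first equation of \eqref{psi}, the harmonic function $\alpha_2$ depends only on $\psi$. Hence $\alpha_2=k\psi+\text{const}$ and $z''=ik$ for a real constant $k$. It follows that
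\[
\partial_x\log|\nabla_0\psi|=-\mathrm{Re}\,(z''/z'^2)=-2k\alpha_1\alpha_2/|z'|^4 .
\]
The second equation of \eqref{psi} is therefore
\[
\alpha_1\big(k\alpha_2+(\alpha_1^2+\alpha_2^2)\sin\theta\big)=0 .
\]
If $k\neq0$, then $\alpha_1,\alpha_2$ are local coordinates and $\theta$ depends only on $\alpha_2$. The coefficients of this polynomial in $\alpha_1$ give $\alpha_2\equiv0$, which is absurd. So $k=0$, $\nabla_0\psi$ is constant, and $\alpha_1\sin\theta=0$. If $\alpha_1=0$ we get (b), and if $\sin\theta\equiv0$ we get (a). This proves the claim.

{\em Case (a).} The metric is flat and $\nabla C=0$, on all of $M$ by analyticity. By the Gauss equation the operators $C_X$ commute. So there is a local parallel orthonormal frame $E_1,E_2$ with $C_{E_1}E_2=0$ and $C_{E_j}E_j=k_jE_j$, for constants $k_j$. Thus $\phi$ is a product of two plane curves of constant curvature. This gives (iv), or the cylinder in (ii).

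{\em Case (b).} Here $N\wedge AN=0$ and $N|N|^2=0$, on all of $M$ by analyticity. So (b) holds wherever $N\ne0$, and $\xi_x=0$ by \eqref{compat}. Write \eqref{Frenet} as $F_x=FP_1$, $F_y=FP_2$, with $F=(\phi_x,\phi_y)$. The matrices $P_1,P_2$ do not depend on $x$, so the compatibility condition is $(P_1)_y=[P_1,P_2]$. It follows that $i\Lambda:=FP_1F^{-1}$ is constant. Hence $\phi_x=i(\Lambda\phi+\bb)$ for a constant vector $\bb$. On a component of $\{N\neq0\}$ we then have $|N|\,|\Lambda\phi+\bb|=1$. So this component is closed, and $N$ has no zeros.

By \eqref{Frenet}, the Lagrangian plane $\Pi=\mathrm{span}_\R\{i\phi_x,\phi_y\}$ is constant along a line $x=x_0$, and
\[
\Lambda(i\phi_x)=(\tfrac12+\xi)\,i\phi_x-u_y\phi_y,\qquad \Lambda\phi_y=-u_y\,i\phi_x+(\tfrac12-\xi)\phi_y .
\]
So $\Lambda$ restricts to a symmetric operator of trace $1$ on $\Pi$. After a holomorphic isometry, $\Pi=\R^2$ contains the curve $\phi(x_0,\cdot)$ and $\Lambda$ is real and diagonal. Then $\bb\in\R^2$, and a real translation achieves $\Lambda\bb=0$. Since $\phi_y\perp i\phi_x$, the function $h$ of Proposition \ref{models} is constant along the curve. Integrating $\phi_x=i(\Lambda\phi+\bb)$ we obtain $\Phi_c$ with $S=\R^2$. This is (ii) if $\bb=0$, and (iii) otherwise.
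\end{proof}

\begin{remark}\label{sharp}
The hypothesis cannot be weakened to $\Delta\beta=O(t^2)$. For $k\ne0$ and $\omega=\sqrt{k^2+1/4}$, consider
\[
\phi(x,y)=e^{(k+i/2)x}(\cos\omega y,\sin\omega y).
\]
It satisfies \eqref{Frenet} with $u=kx+\log\omega$ and $\xi=\eta=0$. So it is HSL and \eqref{E1} holds, but \eqref{E2} gives $\partial_t^2\Delta\beta=-16k^3v^6\neq0$. Flows with these initial data exist locally: close up an arc of the spiral $e^{(k+i/2)x}$ in $\C\setminus\{0\}$, and evolve the resulting immersed Lagrangian torus.
\end{remark}

We now turn to arbitrary dimension.

\begin{theorem}\label{general}
Let $\phi_t:M^n\to\C^n$ be a Lagrangian mean curvature flow on an open interval $I$. Suppose that every $\phi_t$ is HSL with $JH$ principal. Then either $H\equiv0$, or there are a Hermitian matrix $\Lambda$ of trace $1$ and a vector $\bb$ such that
\begin{equation}\label{Hformula}
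H=-\frac{\Lambda\phi+\bb}{|\Lambda\phi+\bb|^2}\qquad\text{on }M\times I .
\end{equation}
In the second case, after a translation, the flow coincides near each point of $M\times I$ with a flow $\Phi_{c-t}$ of Proposition \ref{models}.
\end{theorem}

\begin{proof}
By \eqref{evol}, neither $\beta$ nor the direction of $N$ depends on $t$. Fix a point where $N\neq0$. We may assume that there $t=0$ and, after a unitary transformation, $\beta=0$. Choose coordinates $(x,p)=(x,p_1,\dots,p_{n-1})$ with $x=\beta$ and with $p$ constant along $N$. Put $E=|N|^2$. Then $\partial_x\perp\partial_{p_j}$, $|\phi_x|^2=1/E$, and
\begin{equation}\label{basic}
\phi_t=iE\phi_x,\qquad \det(\phi_x,\phi_{p_1},\dots,\phi_{p_{n-1}})=e^{ix}\mu .
\end{equation}
In this proof subscripts denote derivatives, and $\mu>0$ is the volume density. The evolution of the volume and the equation $\Delta x=0$ give
\[
\mu_t=-E\mu,\qquad (E\mu)_x=0 .
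\]

{\em Step 1: $E_x=0$.} Fix $p$. The function $m=E\mu$ depends only on $t$. With the new variable $s=-\int_0^tm\,dt$ we have $\mu=k(x)+s$ for some function $k$, and we must show that $k'=0$. Suppose that $k'\neq0$ on some open set of the $(x,s)$-plane, and work there.

The form $d\zeta=e^{ix}(\mu\,dx-i\,ds)$ is closed. By \eqref{basic}, $d\phi=e^{-ix}\mu^{-1}\phi_x\,d\zeta$. So $\phi$ is a holomorphic function of $\zeta$, and $\partial_{\bar\zeta}$ is a multiple of $\partial_x+(i/E)\partial_t$. The Laplacian of the flat metric $|d\zeta|^2=\mu^2dx^2+ds^2$ is
\[
\Delta_0=\partial_s^2+\mu^{-1}\partial_s+\mu^{-1}\partial_x(\mu^{-1}\partial_x).
\]
In particular $\Delta_0x=-k'/\mu^3\ne0$.

Because $JH$ is principal, $\phi_{xx}\equiv\sum\Gamma^j\phi_{p_j}$ modulo $\C\phi_x$, with \emph{real} coefficients $\Gamma^j$. Hence
\[
\phi_{\zeta\zeta}\equiv\sum e^{-2ix}\mu^{-2}\Gamma^j\phi_{p_j}\pmod{\C\phi_x}.
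\]
Differentiating $\phi_t=iE\phi_x$ with respect to $p_j$ shows that $\partial_{\bar\zeta}\phi_{p_j}\in\C\phi_x$. Since $\phi_\zeta$ and $\phi_{\zeta\zeta}$ are holomorphic, the functions $e^{-2ix}\mu^{-2}\Gamma^j$ are holomorphic too. The argument of a nonvanishing holomorphic function is harmonic, and $x$ is not. So all the $\Gamma^j$ vanish.

Thus $\phi_\zeta$ is a holomorphic function times a constant vector, and $\log|\phi_\zeta|^2=-\log(m\mu)$ is harmonic. With $\ell(s)=\log m$, this says that
\begin{equation}\label{ell}
\ell''\mu^4+\ell'\mu^3+k''\mu-2k'^2=0 .
\end{equation}
Two derivatives in $s$ give $\ell''''\mu^4+9\ell'''\mu^3+18\ell''\mu^2+6\ell'\mu=0$. For fixed $s$, $\mu$ ranges over an interval, so $\ell'=0$. Now \eqref{ell} says that $k''(k+s)=2k'^2$ for all $s$ in an interval. This forces $k'=0$, a contradiction.

{\em Step 2: a holomorphic frame.} Put $\tau=\int_0^tE\,dt$, which is a function of $(t,p)$, and $w=x+i\tau$. By \eqref{basic}, $\phi=F(w,p)$, where $F$ is smooth and holomorphic in $w$. We have $F_w=\phi_x$ and $F_{p_j}=\phi_{p_j}-i\tau_{p_j}\phi_x$. Consider the square matrix
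\[
G(w,p)=(iF_w,F_{p_1},\dots,F_{p_{n-1}}),
\]
which is holomorphic in $w$. Its columns span over $\R$ the same plane as $i\phi_x,\phi_{p_1},\dots,\phi_{p_{n-1}}$, and this plane is Lagrangian. So $G^*G$ is real. Moreover $\det G=ie^{ix}\mu$. The holomorphic function $-ie^{-iw}\det G$ is thus real, hence constant in $w$, and
\begin{equation}\label{det}
\det G(w,p)=e^{iw}\det G(0,p).
\end{equation}

By Step 1, $|F_w|^2=1/E$ does not depend on $x$. That is, $(F_{ww},F_w)+(F_w,F_{ww})=0$. Put $v_j=\partial_w^{j+1}F(0,p)$. Applying $\partial_w^j\partial_{\bar w}^l$ we get
\[
(v_{j+1},v_l)+(v_j,v_{l+1})=0\qquad(j,l\geq0).
\]
So $v_j\mapsto v_{j+1}$ is a well defined skew-Hermitian operator $iQ(p)$ on the complex span of the $v_j$. Extend it by zero on the orthogonal complement. Then
\[
F(w,p)=F(0,p)+\int_0^we^{iw'Q(p)}v_0(p)\,dw' .
\]
The dimension of the span is locally constant on a dense open set of values of $p$, and $Q$ is smooth there. For such $p$ we can differentiate this formula with respect to $p$. We find that $G(\cdot,p)$ extends to an entire function of exponential type, with polynomial growth on the real axis.

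{\em Step 3: diagonalization.} Fix such a $p$. Since $G^*G$ is real, $G(0,p)=UT$ with $U$ unitary and $T$ real. The matrix $K(w)=U^{-1}G(w,p)T^{-1}$ satisfies $K(0)=I$ and $K^*K=K^T\overline K$. By polarization,
\[
K(w')^*K(w)=K(w)^T\,\overline{K(w')}\qquad\text{for all }w,w' .
\]
Taking $w'=0$ shows that $K$ is symmetric. The identity then says that $K(w)$ commutes with $K(w')^*=\overline{K(w')}$. In particular $K(w')$ is normal, so it is a polynomial in its adjoint and also commutes with $K(w)$. The real and imaginary parts of all the $K(w)$ are therefore commuting real symmetric matrices, and one real orthogonal matrix diagonalizes them all.

The diagonal entries are entire functions of exponential type. By \eqref{det} their product is $e^{iw}$, so they have no zeros. By Hadamard's theorem they are exponentials $e^{i\lambda w}$, and the polynomial growth on $\R$ makes each $\lambda$ real. We conclude that
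\begin{equation}\label{G}
G(w,p)=e^{iw\Lambda(p)}G(0,p),
\end{equation}
where $\Lambda(p)$ is Hermitian, has trace $1$, and preserves the real span of the columns of $G(0,p)$. The matrix $\Lambda=-iG_wG^{-1}$ is smooth for all $p$, so these statements hold for all $p$ by continuity.

{\em Step 4: $\Lambda$ is constant.} Let $Y^x(\tau,p)=F(x+i\tau,p)$ and $Y=Y^0$. The Jacobian matrix of $Y^x$ is $G$. So $Y$ is a special Lagrangian immersion, $\Lambda$ preserves its tangent planes, and $dY^x=e^{ix\Lambda}dY$. On a dense open set the spectral decomposition $\Lambda=\sum\lambda_jP_j$ is smooth, with distinct $\lambda_j$ of constant multiplicities $n_j$. There
\[
0=d(dY^x)=\sum_je^{ix\lambda_j}\big(ix\,d\lambda_j\wedge P_jdY+d(P_jdY)\big).
\]
The functions $e^{ix\lambda_j}$ and $xe^{ix\lambda_j}$ of $x$ are linearly independent. Hence locally $P_jdY=dY^{(j)}$ and $d\lambda_j\wedge dY^{(j)}=0$, for some maps $Y^{(j)}$.

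Each $P_j$ preserves the tangent planes of $Y$. So $Y^{(j)}$ has rank $n_j$, and the kernels of the $dY^{(j)}$ meet in zero. Thus there are local coordinates $(q_1,q_2,\dots)$, with $q_j\in\R^{n_j}$, in which $Y^{(j)}$ and $\lambda_j$ depend only on $q_j$. The relation $\sum n_j\lambda_j=1$ now makes each $\lambda_j$ constant. The range of $P_j$ is the complex span of the image of $dY^{(j)}$, so it depends only on $q_j$. It is also the orthogonal complement of the sum of the other ranges, which does not depend on $q_j$. So $P_j$ is constant. Therefore $d\Lambda=0$ on a dense set, and hence everywhere.

{\em Step 5: conclusion.} By \eqref{G}, $F_w-i\Lambda F$ is a constant vector $i\bb$. That is, $\phi_x=i(\Lambda\phi+\bb)$, which is \eqref{Hformula} near the chosen point. This identity determines $\Lambda$ and $\bb$, because a Lagrangian plane spans $\C^n$ over $\C$. So they are constant on a component of $\{H\ne0\}$ in $M\times I$. There $|H|\,|\Lambda\phi+\bb|=1$, so the component is closed and equals $M\times I$.

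Translate so that $\Lambda\bb=0$. The constant projections $P_j$ preserve the tangent planes of $Y$. So $Y$ is locally a product $S=S_0\times\dots\times S_k$ of Lagrangian submanifolds of the eigenspaces of $\Lambda$, with $S_0$ in the kernel. Their angles have constant sum, so each factor is special Lagrangian. The vector $\Lambda Y+\bb=-Y_\tau$ is tangent to $S$. Hence $S_1,\dots,S_k$ are cones and $\bb$ is tangent to $S_0$.

Integrating in $x$ gives $F=e^{ix\Lambda}Y+ix\bb$, and so $h(\phi)=h(Y)$. Finally, the ambient gradient of $h$ along $\phi$ is $-i\phi_x$. It is normal to the time slices, and its product with $\phi_t=iE\phi_x$ is $-1$. So $h(\phi)=c-t$ for a constant $c$, and the flow is $\Phi_{c-t}$.
\end{proof}

\begin{corollary}\label{flows}
A mean curvature flow through HSL surfaces of $\C^2$, defined on an open interval, is locally one of the following: a static special Lagrangian surface, the homothetic flow of \eqref{LW}, the translating flow of \eqref{transl}, or
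\[
\Sp^1\big(\sqrt{r_1^2-2t}\,\big)\times\Sp^1\big(\sqrt{r_2^2-2t}\,\big).
\]
In particular, an HSL surface that evolves by any combination of dilations, unitary rotations and translations belongs to the list of Theorem \ref{plane}.
\end{corollary}

\begin{proof}
If $JH$ is principal at all times, apply Theorem \ref{general} and Remark \ref{dimtwo}. Otherwise the times at which it is not principal form a nonempty open set. At these times Theorem \ref{plane} gives a product of circles of different radii. So $B=0$, and $A$ has the distinct eigenvalues $r_j^{-2}$.

The frame used in \eqref{AB} satisfies $\partial_t(\phi_*e_j)=iBe_j=0$, and $\dot A=2C_{AN}$ commutes with $A$. Hence the two complex lines of the product do not move, and each circle shrinks in its own line. As $r_1^2-r_2^2$ stays constant, the set of these times is also closed, so it is the whole interval.
\end{proof}

\begin{corollary}\label{selfsim}
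Let $\phi:M^n\to\C^n$ be a non-minimal HSL immersion with $H=a\phi^\perp$, $a\ne0$. If $n\geq3$, assume that $JH$ is principal. Then $\phi$ is locally
\[
(e^{i\lambda_0x}y_0,\dots,e^{i\lambda_kx}y_k),\qquad y_j\in S_j,\quad \sum\lambda_j|y_j|^2=-1/a,
\]
where $S_j\subset\C^{n_j}$ are special Lagrangian cones, $\sum n_j=n$ and $\sum n_j\lambda_j=1$.

If $M$ is compact, then $\phi$ is locally congruent either to $e^{ix/n}\psi$, with $\psi$ minimal Legendrian in $\Sp^{2n-1}(\sqrt{-n/a})$, or to a Lee--Wang shrinker with all $\lambda_j>0$.
\end{corollary}

\begin{proof}
By Remark \ref{auto}, $JH$ is principal in all cases. Apply Theorem \ref{general} to the homothetic flow near each point. It shows that the zero set of $H$ is open, hence empty. The dilation by $\rho$ divides $H$ by $\rho$, so \eqref{Hformula} gives $\bb=0$. Then $\langle\phi,\phi_x\rangle=0$, and $\phi^\perp$ is a multiple of $i\phi_x$. So the position vector is tangent to $S$, and $S_0$ is a cone too. Proposition \ref{models} gives $c=-1/(2a)$.

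Let $M$ be compact. Then $a<0$, because $\Delta|\phi|^2=2n+2|H|^2/a$. If $\Lambda=I/n$, the first alternative holds. Otherwise take a point of the dense set where every spectral component $P_j\phi$ is nonzero. Follow the integral curve $\gamma(s)$, $s\in\R$, of
\[
\phi^\top=\phi+\frac{|H|^2}{a}\Lambda\phi
\]
through this point. The curve lies in a level set of $\beta$, and each component $P_j\phi$ moves along a ray, with
\[
\frac{d}{ds}\log|P_j\phi|=1+\frac{\lambda_j|H|^2}{a}.
\]
Since $\phi$ is bounded, this shows that every $\lambda_j>0$. Since $|H|$ is bounded below and there are at least two eigenvalues, comparing two of these equations shows that each $|P_j\phi|$ tends to $0$ at one end of $\gamma$.

Let $C^{(j)}$ be the cubic form of the cone $S_j$. It vanishes in the radial direction. On vectors orthogonal to that direction, which are tangent to $\Sigma_c$, it agrees with $C$. So $|C^{(j)}|\leq\max_M|C|$. On the other hand, $|P_j\phi|\,|C^{(j)}|$ is constant along $\gamma$ by homogeneity. Hence $C^{(j)}=0$ for all $j$, and $S$ is a Lagrangian plane.
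\end{proof}

\begin{remark}
For $n\geq3$ the condition on $JH$ is needed in Theorem \ref{general}, by Proposition \ref{rot}. It is also needed in Corollary \ref{selfsim}. On a shrinker \eqref{LW}, the eigenvalue of $A$ in the direction of $N$ is
\[
\frac{\langle\Lambda V,V\rangle}{|V|^4}=\frac1{2c}\Big(1+\frac{\lambda_1\lambda_2(\lambda_1-\lambda_2)^2y_1^2y_2^2}{|V|^4}\Big),
\]
while on the circle $\Sp^1(\sqrt{2c})$ it is $1/(2c)$. So if $\lambda_1\lambda_2(\lambda_1-\lambda_2)\neq0$, the product of this shrinker with $n-2$ such circles is an HSL self-shrinker on which $JH$ is not principal.
\end{remark}

\begin{thebibliography}{LW2}

\bibitem[Ca]{Ca} E.~Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. \textbf{58} (1953), 1--23.

\bibitem[CL1]{CL1} I.~Castro and A.~M.~Lerma, \emph{Hamiltonian stationary self-similar solutions for Lagrangian mean curvature flow in the complex Euclidean plane}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1821--1832.

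\bibitem[CL2]{CL2} I.~Castro and A.~M.~Lerma, \emph{Translating solitons for Lagrangian mean curvature flow in complex Euclidean plane}, arXiv:1007.1886.

\bibitem[HR]{HR} F.~H\'elein and P.~Romon, \emph{Hamiltonian stationary Lagrangian surfaces in $\C^2$}, Comm. Anal. Geom. \textbf{10} (2002), 79--126.

\bibitem[J]{J} D.~Joyce, \emph{Special Lagrangian $m$-folds in $\C^m$ with symmetries}, Duke Math. J. \textbf{115} (2002), 1--51.

\bibitem[JLT]{JLT} D.~Joyce, Y.-I.~Lee and M.-P.~Tsui, \emph{Self-similar solutions and translating solitons for Lagrangian mean curvature flow}, J. Differential Geom. \textbf{84} (2010), 127--161.

\bibitem[K]{K} H.~Konno, \emph{Lagrangian mean curvature flows and moment maps}, Geom. Dedicata \textbf{198} (2019), 103--130.

\bibitem[LW1]{LW1} Y.-I.~Lee and M.-T.~Wang, \emph{Hamiltonian stationary shrinkers and expanders for Lagrangian mean curvature flows}, J. Differential Geom. \textbf{83} (2009), 27--42.

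\bibitem[LW2]{LW2} Y.-I.~Lee and M.-T.~Wang, \emph{Hamiltonian stationary cones and self-similar solutions in higher dimension}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1491--1503.

\bibitem[Mo]{Mo} C.~B.~Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I}, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem[O]{O} Y.-G.~Oh, \emph{Volume minimization of Lagrangian submanifolds under Hamiltonian deformations}, Math. Z. \textbf{212} (1993), 175--192.

\bibitem[SW]{SW} R.~Schoen and J.~Wolfson, \emph{Minimizing area among Lagrangian surfaces: the mapping problem}, J. Differential Geom. \textbf{58} (2001), 1--86.

\bibitem[S]{S} K.~Smoczyk, \emph{A canonical way to deform a Lagrangian submanifold}, arXiv:dg-ga/9605005.

\bibitem[SuW]{SuW} W.-B.~Su and A.~Wood, \emph{Lagrangian translating solitons and special Lagrangians in $\C^m$ with symmetries}, arXiv:2507.01345.

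\bibitem[Y]{Y} H.~Yamamoto, \emph{Special Lagrangians and Lagrangian self-similar solutions in cones over toric Sasaki manifolds}, New York J. Math. \textbf{22} (2016), 501--526.

\end{thebibliography}

\end{document}
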